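\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vmoa}{VMOA}

\title[Gleason--Kahane--\.Zelazko theorem for Bergman spaces]
{A Gleason--Kahane--\.Zelazko theorem for Bergman spaces and sums of cyclic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Gleason--Kahane--\.Zelazko theorem for modules, due to Mashreghi and Ransford, by dropping its common-multiple hypothesis. We also prove that each function in a Bergman space $A^p_\alpha$ is a sum of a bounded number of cyclic functions, although two summands are not always enough. It follows that a linear functional on $A^p_\alpha$, continuous or not, that annihilates no cyclic function is a multiple of a point evaluation. Analogous results hold in the Besov spaces and in $\vmoa$. In the space of derivatives of little Bloch functions, automatic continuity fails.
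\end{abstract}

\maketitle

\section{A module theorem without common multiples}\label{S:GKZ}

The characters of a Banach algebra can be recognized from their values on invertible elements. This is the Gleason--Kahane--\.Zelazko (GKZ) theorem, proved in \cite{Gl67,KZ68} for commutative algebras and in \cite{Ze68} in general.

\begin{theorem}\label{T:GKZ}
If a linear functional on a complex unital Banach algebra sends $1$ to $1$ and has no invertible element in its kernel, then it is a character.
\end{theorem}

Mashreghi and Ransford \cite[Theorem~1.2]{MR15} carried this over to a left module $M$ over such an algebra $A$. The invertible elements are replaced by a non-empty set $S\subset M$ such that:
\begin{itemize}
\item[(S1)] the submodule generated by $S$ is $M$;
\item[(S2)] $aS\subset S$ for each invertible $a\in A$;
\item[(S3)] any $s_1,s_2\in S$ have a common multiple $a_1s_1=a_2s_2$, where $a_j\in A$ and $a_jS\subset S$.
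\end{itemize}
They showed that a linear functional $\Lambda$ with no zero on $S$ satisfies $\Lambda(am)=\chi(a)\Lambda(m)$ for some character $\chi$.

Their result has yielded GKZ-theorems, with no continuity hypothesis, for the Hardy spaces \cite{MR15}, for weighted Dirichlet spaces \cite{MRR18} and for all spaces with a normalized complete Pick kernel \cite{CHMR22}. In each of these spaces every function is a quotient of multipliers. This is false in the Bergman spaces, where the GKZ-theorems known to us all assume continuity; see \cite[Theorem~3.1]{MR15} and \cite{JLS23}, and also \cite{JLS26,Sa21} for other results on continuous functionals. Whether continuity is automatic in the setting of \cite[Theorem~3.1]{MR15} was asked in \cite[Problem~8.1]{MR18}.

We shall answer this question for the Bergman spaces. The first step, and the easier one, is to dispense with (S3).

\begin{theorem}\label{T:module}
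Let $A$ be a complex unital Banach algebra, let $M$ be a left $A$-module, and let $S\subset M$ be a non-empty set satisfying (S1) and (S2). Let $\Lambda:M\to\CC$ be a linear functional with no zero on $S$. Then there are a set $E$ of characters on $A$ and non-zero linear functionals $\Lambda_\chi:M\to\CC$ $(\chi\in E)$, all uniquely determined, such that:
\begin{itemize}
\item[(a)] $\Lambda_\chi(am)=\chi(a)\Lambda_\chi(m)$ for all $a\in A$ and $m\in M$;
\item[(b)] for each $m\in M$, only finitely many of the numbers $\Lambda_\chi(m)$ are non-zero, and their sum is $\Lambda(m)$;
\item[(c)] for each $s\in S$, exactly one of the numbers $\Lambda_\chi(s)$ is non-zero.
\end{itemize}
\end{theorem}

\begin{remarks}
(i) If $a_1s_1=a_2s_2\in S$, then by (a) the character singled out in (c) is the same for $s_1$ as for $s_2$. So (S3) forces $E$ to be a singleton, and we recover the theorem of \cite{MR15}.

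(ii) Several characters can occur. Take $A=M=\CC^2$ and $\Lambda(x,y):=x+y$, and let $S$ consist of the vectors with exactly one non-zero coordinate.
\end{remarks}

\begin{proof}
As in \cite{MR15}, put $\chi_s(a):=\Lambda(as)/\Lambda(s)$ for $s\in S$. This is a character, by (S2) and Theorem~\ref{T:GKZ}. Let $E:=\{\chi_s:s\in S\}$. By (S1), each $m\in M$ is a finite sum $\sum a_js_j$, and then $\Lambda(am)=\sum\chi_{s_j}(a)\Lambda(a_js_j)$. Distinct characters are linearly independent, so there are unique scalars $\Lambda_\chi(m)$, almost all zero, such that
\begin{equation}\label{E:expand}
\Lambda(am)=\sum_{\chi\in E}\chi(a)\Lambda_\chi(m)\qquad(a\in A).
\end{equation}
By uniqueness, $\Lambda_\chi$ is linear. Expanding $\Lambda(abm)$ in two ways gives (a), and taking $a=1$ gives (b). Taking $m=s$ gives (c) and shows that $\Lambda_{\chi_s}\ne0$. Finally, (a) and (b) imply \eqref{E:expand}, which determines $E$ and the $\Lambda_\chi$.
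\end{proof}

\section{Applications to Bergman spaces}\label{S:Bergman}

Let $\DD$ be the open unit disk, $\TT$ its boundary and $\hol(\DD)$ the space of holomorphic functions on $\DD$, and let $u(z):=z$. For $0<p<\infty$ and $\alpha>-1$, the Bergman space $A^p_\alpha$ consists of those $f\in\hol(\DD)$ for which
\[
\|f\|^p:=\int_\DD|f(z)|^p(1-|z|^2)^\alpha\,dA(z)<\infty.
\]
A function $g\in A^p_\alpha$ is \emph{cyclic} if its polynomial multiples are dense, or equivalently if $1$ lies in the closure of $gH^\infty$. Cyclic functions have no zeros in $\DD$. A general reference for these spaces is \cite{HKZ00}.

Here is our main result.

\begin{theorem}\label{T:main}
Let $0<p<\infty$ and $\alpha>-1$. Let $\Lambda:A^p_\alpha\to\CC$ be a linear functional, not assumed continuous, such that $\Lambda(g)\ne0$ for every cyclic $g\in A^p_\alpha$. Then, for some $w\in\DD$ and $c\in\CC\setminus\{0\}$,
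\[
\Lambda(f)=cf(w)\qquad(f\in A^p_\alpha).
\]
\end{theorem}

The role played in Hardy spaces by inner-outer factorization is taken over by an additive decomposition, which is proved in \S\ref{S:sums}.

\begin{theorem}\label{T:sums}
Let $0<p<\infty$ and $\alpha>-1$. There is an integer $\nu=\nu(p,\alpha)$ such that every function in $A^p_\alpha$ is a sum of $\nu$ cyclic functions.
\end{theorem}

The next lemma links the two theorems, and shows that some such decomposition is unavoidable.

\begin{lemma}\label{L:criterion}
Let $X\subset\hol(\DD)$ be a vector space such that $(f-f(w))/(u-w)\in X$ whenever $f\in X$ and $w\in\DD$. Let $A\subset\hol(\DD)$ be a Banach algebra of functions with $1,u\in A$ and $AX\subset X$. Let $S\subset X$ be a set of nowhere-zero functions that contains $1$ and is stable under multiplication by the invertible elements of $A$ and by $u-\lambda$ for $|\lambda|\ge1$. The following are equivalent:
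\begin{itemize}
\item[(i)] the linear span of $S$ is $X$;
\item[(ii)] every linear functional on $X$ with no zero on $S$ has the form $f\mapsto cf(w)$, where $w\in\DD$ and $c\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i), and apply Theorem~\ref{T:module} to a functional $\Lambda$ with no zero on $S$. Let $\chi=\chi_s\in E$ and $w:=\chi(u)$. If $|\lambda|\ge1$, then $(w-\lambda)\Lambda(s)=\Lambda((u-\lambda)s)\ne0$. Hence $w\in\DD$. Following \cite{MR15}, we write $f\in X$ as $f(w)+(u-w)k$ with $k\in X$, and obtain $\Lambda_\chi(f)=\Lambda_\chi(1)f(w)$. In particular $\Lambda_\chi(1)\ne0$ for every $\chi\in E$. Since $1\in S$, part~(c) of the theorem shows that $E$ is a singleton. This gives (ii).

If (i) fails, choose a linear functional $\Lambda_0\ne0$ vanishing on $S$, and set $\Lambda(f):=f(0)+\Lambda_0(f)$. Then $\Lambda$ has no zero on $S$. Were it of the form in (ii), testing on $1$ and $u-1$ would give $c=1$ and $w=0$, whence $\Lambda_0=0$.
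\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $X:=A^p_\alpha$ and $A:=H^\infty$, and let $S$ be the set of cyclic functions. Invertible elements of $H^\infty$ preserve $S$. So does $u-\lambda$ for $\lambda\in\TT$, because $(u-\lambda)/(ru-\lambda)\to1$ boundedly and pointwise as $r\to1^-$. Now combine Lemma~\ref{L:criterion} with Theorem~\ref{T:sums}.
\end{proof}

Condition (S3) does fail here. Otherwise each cyclic function would be a quotient of bounded functions, and Theorem~\ref{T:sums} would place all of $A^p_\alpha$ in the Nevanlinna class.

Arguing as in \cite[Theorem~2.2]{MR15}, we obtain a result about operators.

\begin{theorem}\label{T:wco}
Let $T:A^p_\alpha\to\hol(\DD)$ be a linear map, not assumed continuous, that sends cyclic functions to nowhere-zero functions. Then $Tf=\psi\cdot(f\circ\phi)$ for all $f\in A^p_\alpha$, where $\phi:\DD\to\DD$ and $\psi:\DD\to\CC\setminus\{0\}$ are holomorphic.
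\end{theorem}

\begin{proof}
For each $z\in\DD$, Theorem~\ref{T:main} provides $\psi(z)\ne0$ and $\phi(z)\in\DD$ such that $(Tf)(z)=\psi(z)f(\phi(z))$ for all $f$. Then $\psi=T1$ and $\phi=Tu/T1$, so both are holomorphic.
\end{proof}

Every function in $H^p$ is a sum of two outer functions. The corresponding question for nowhere-zero functions in $A^2$, which we believe goes back to Sheil-Small, has a negative answer.

\begin{theorem}\label{T:two}
Each space $A^p_\alpha$ contains a function that is not the sum of two nowhere-zero functions in $A^p_\alpha$.
\end{theorem}

\begin{proof}
Let $\gamma:=(1+\alpha)/p$, let $q$ be a large integer, and put $a_k:=q^{\gamma k}k^{-2/p}$ and $f(z):=\sum_{k\ge1}a_kz^{q^k}$. We have $|f(z)|\le Ca_k$ for $|z|\le1-q^{-k}$, so $f\in A^p_\alpha$. For $\xi\in\TT$ and $|\tau|\le7$, set
\[
z_k(\xi,\tau):=\xi\exp\bigl(-(\gamma\log q+\tau)/q^{k+1}\bigr).
\]
At these points the terms of index $k$ and $k+1$ dominate the series. If $q$ is large enough, then for all large $k$,
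\[
\bigl|f(z_k(\xi,\tau))/a_k-(\xi^{q^k}+\xi^{q^{k+1}}e^{-\tau})\bigr|<1/10.
\]
The function of $\tau$ in parentheses has a zero $\tau_0$ with $|\tau_0|\le\pi$, and its modulus exceeds $3/5$ when $|\tau-\tau_0|=1$.

Suppose that $g$ and $f-g$ are nowhere-zero functions in $A^p_\alpha$. By Rouch\'e's theorem, $|g(z_k(\xi,\tau))|\ge a_k/2$ for some $\tau$ with $|\tau|\le5$. Let $m_k(\xi):=\max_{|\tau|\le6}|g(z_k(\xi,\tau))|$. Harnack's inequality for $\log(m_k(\xi)/|g|)$ on $|\tau|<6$ gives
\[
\log|g(z_k(\xi,0))|\ge11\log(a_k/2)-10\log m_k(\xi).
\]
By subharmonicity, the mean of $m_k^p$ over $\TT$ is $O(q^{k(1+\alpha)})$, so that of $\log m_k$ is at most $\gamma k\log q+O(1)$. Averaging over $\xi$, we obtain $\log|g(0)|\ge\gamma k\log q-O(\log k)$, which is absurd for large $k$.
\end{proof}

\section{Sums of cyclic functions}\label{S:sums}

The proof of Theorem~\ref{T:sums} uses two results from the literature. The first is Horowitz's factorization theorem \cite{Ho77}. The second is Tolokonnikov's quantitative form of Wolff's theorem on ideals \cite{To81}; for stronger versions see \cite{HW18,Tr07}.

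\begin{theorem}\label{T:Horowitz}
If $\alpha>-1$ and $1/p=1/p_1+1/p_2$, where $0<p_1,p_2<\infty$, then each function in $A^p_\alpha$ is the product of a function in $A^{p_1}_\alpha$ and one in $A^{p_2}_\alpha$.
\end{theorem}

\begin{theorem}\label{T:ideal}
If $f,f_1,\dots,f_n\in H^\infty$ satisfy $|f|\le(\sum_j|f_j|^2)^2\le1$ on $\DD$, then $f=\sum_ja_jf_j$, where the $a_j\in H^\infty$ are bounded by an absolute constant.
\end{theorem}

Theorem~\ref{T:Horowitz} will reduce matters to large $p$. We then build a vector of $n$ nowhere-zero functions, adding the Taylor series of $f$ to their sum one block at a time. A block can be absorbed, using Theorem~\ref{T:ideal}, if the vector is much larger than the block. The difficulty is to make the vector grow at every point of $\TT$ while keeping it in $A^p_\alpha$.

For this we attach analytic disks and substitute a high power of $z$ for the disk variable, a device familiar from \cite{BS92}. Growth is measured by a function $H$ modelled on the logarithmic potentials of Carlson and Griffiths \cite{CG72}.

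\subsection*{Notation}
Fix $\alpha$. Until the last paragraph of this section, $p$ is assumed to be large, depending only on $\alpha$, and
\[
n:=\lceil2p\rceil,\quad N:=\lceil n^{\log n}\rceil,\quad L:=N^2,\quad
I:=[n^{-2},n^{-1/4}],\quad \Omega:=\{\pm1,\pm i\}^n.
\]
Constants denoted by $C$ or implied by $O(\cdot)$ are absolute, and $o(1)$ tends to zero as $n\to\infty$, uniformly in all other data. We write $K$ for any bound of the form $Cn^C$, and $\epsilon$ for any bound of the form $K/\sqrt N$. Both may change from line to line. Thus $\epsilon$ is smaller than any fixed negative power of $n$.

Integrals over $\TT$ are means, and Lipschitz constants on $\TT$ refer to arc length. A function \emph{vanishes to order $k$} if it has a zero of order at least $k$ at the origin.

For $x,U\in\CC^n$, put $|x|:=\sum_j|x_j|$ and $xe^U:=(x_je^{U_j})_j$. If $x\in(\CC^*)^n$, that is, if no coordinate is zero, put
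\[
d_j(x):=1+\log\frac{|x|}{|x_j|},\qquad H(x):=\log|x|-\frac1n\sum_{j=1}^n\log d_j(x).
\]
Note that $d_j\ge1$, that $H(x)\le\log|x|$, and that $H(\lambda x)=H(x)+\log|\lambda|$.

\begin{lemma}\label{L:perturb}
Let $y=xe^U$, where $|U_j|\le a\,d_j(x)$ for all $j$ and $a\le1/\log^2n$. Then
\[
|y-x|\le Ca(\log n)|x|,\qquad d_j(y)=d_j(x)-\re U_j+O(a\log n),
\]
and $H(y)=H(x)+O(a\log n)$.
\end{lemma}

\begin{proof}
We may take $|x|=1$, so that $|x_j|=e^{1-d_j}$. We have $|y_j-x_j|\le ad_je^{ad_j}|x_j|$. The terms with $d_j\le4\log n$ add up to at most $Ca\log n$, and each of the others is at most $Cae^{-d_j/2}\le Can^{-2}$. This proves the first estimate. It follows that $\log|y|=O(a\log n)$, which gives the other two.
\end{proof}

\subsection*{Analytic disks}
We show that $H$ can be increased along the whole boundary of an analytic disk, while the sum of the coordinates stays under control.

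\begin{lemma}\label{L:disk}
To each $x\in(\CC^*)^n$, $s\in I$ and $\omega\in\Omega$ one can associate a holomorphic map $\Psi=\Psi(x,s,\omega;\cdot)$ from $\{|\zeta|<1+1/n\}$ to $\CC^n$, with $\Psi(0)=0$ and unchanged when $x$ is multiplied by a scalar, such that the following hold for $|\zeta|\le e^{1/N}$:
\begin{itemize}
\item[(a)] $\Psi_j(\zeta)=s\,d_j(x)\omega_j\zeta^j+O(s\log^4n)$;
\item[(b)] $|\sum_jx_je^{\Psi_j(\zeta)}|\le2|\sum_jx_j|$;
\item[(c)] $H(xe^{\Psi(\zeta)})\ge H(x)+s^2/20$ if $|\zeta|=1$;
\item[(d)] if $x$ and $s$ are locally Lipschitz functions of a real parameter, with $|x_j'/x_j|\le a\,d_j(x)$ and $|s'|\le a$, then so is $\Psi_j(\zeta)$, and its derivative is at most $Ka\,d_j(x)$ in modulus almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize so that $|x|=1$. Write $d_j:=d_j(x)$ and $\sigma_j:=\overline{x}_j/|x_j|$, and define
\[
e_j(\zeta):=\exp(sd_j\omega_j\zeta^j),\qquad
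c(\zeta):=-\frac{\sum_kx_k(e_k(\zeta)-1)}{\sum_k|x_k|e_k(\zeta)}.
\]
For $|\zeta|<1+1/n$ we have $|\zeta^j|\le3$. By Lemma~\ref{L:perturb}, the denominator is $1+o(1)$ and $c=O(s\log n)$. Set
\[
\Phi_j(\zeta):=sd_j\omega_j\zeta^j+\log(1+\sigma_jc(\zeta)).
\]
Then $\Phi(0)=0$, the map $\Phi$ is unaffected by multiplying $x$ by a unimodular scalar, and the choice of $c$ ensures that
\begin{equation}\label{E:sumkept}
\sum_jx_je^{\Phi_j}=\sum_jx_j.
\end{equation}
On $\TT$, put $\ell:=\log|xe^\Phi|$ and $Y_j:=(\ell-\re\Phi_j)/d_j$, so that
\[
\eta:=H(xe^\Phi)-H(x)=\ell-\frac1n\sum_j\log(1+Y_j).
\]
By Lemma~\ref{L:perturb}, the functions $\ell$, $Y_j$ and $\eta$ are all $O(s\log^2n)$.

We first estimate the mean of $\eta$. Subharmonicity gives $\int_\TT\ell\ge0$, and hence $\int_\TT Y_j=d_j^{-1}\int_\TT\ell\le\int_\TT\ell$. As $\log(1+y)\le y-y^2/4$ for $|y|\le1/2$, it follows that
\[
\int_\TT\eta\ge\frac1{4n}\sum_j\int_\TT Y_j^2.
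\]
Up to an error $O(s^2\log^2n)$, the function $Y_j+s\re(\omega_j\zeta^j)$ belongs to the real span of $\ell$, $\re c$ and $\im c$. The $n$ functions $\sqrt2\re(\omega_j\zeta^j)$ are orthonormal in $L^2(\TT)$. By Bessel's inequality, the squares of their distances from this span add up to at least $n-3$. Therefore
\[
\Bigl(\sum_j\int_\TT Y_j^2\Bigr)^{1/2}\ge s\sqrt{(n-3)/2}-C\sqrt n\,s^2\log^2n\ge s\sqrt n/2,
\]
and so $\int_\TT\eta\ge s^2/16$.

Next, let $x$ and $s$ vary as in (d). Since $d_j|x_j|\le|x|$, normalizing $x$ merely replaces $a$ by $Ka$. The derivatives of $d_j$, $\sigma_j$ and $sd_j\omega_j\zeta^j$ are then $O(Kad_j)$. Because $d_k|x_ke_k|\le d_ke^{1-(1-3s)d_k}\le C$, we obtain in turn
\begin{equation}\label{E:derivs}
c'=O(Ka),\qquad\Phi_j'=O(Kad_j),\qquad\ell',\ Y_j',\ \eta'=O(Ka).
\end{equation}
The same computation, with $\zeta$ varying instead, shows that $\eta$ is $K$-Lipschitz on $\TT$.

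Finally, we remove the oscillation of $\eta$ by a scalar factor. Define
\[
\psi(\zeta):=-2\sum_{k=1}^N\Bigl(1-\frac kN\Bigr)\widehat\eta(k)\zeta^k,\qquad\Psi_j:=\Phi_j+\psi.
\]
The convolution kernel here has $L^1$-norm $O(\log N)$, and $\deg\psi\le N$. Hence $|\psi|\le C\log^2n\,\sup_\TT|\eta|$ for $|\zeta|\le e^{1/N}$. This gives (a) and, together with \eqref{E:sumkept}, also (b). As $\psi$ depends linearly on $\eta$, the same bound and \eqref{E:derivs} give (d). On $\TT$, the function $\int_\TT\eta-\re\psi$ is a Fej\'er mean of $\eta$, so it differs from $\eta$ by at most $K(\log N)/N$. Thus
\[
H(xe^\Psi)-H(x)=\eta+\re\psi\ge s^2/16-\epsilon\ge s^2/20,
\]
which is (c).
\end{proof}

\subsection*{The inductive step}
Let $M\ge L$ be a multiple of $4$. We call $G=(g_1,\dots,g_n)$ \emph{$M$-regular} if the $g_j$ are holomorphic and nowhere zero on $\{|z|<e^{N/M}\}$, and:
\begin{itemize}
\item[(R1)] on this disk, $n^{-3}\min(1,|z|)^{M/N}\le|G(z)/h(z)|\le1$ for some nowhere-zero holomorphic function $h$;
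\item[(R2)] $|G(z)|\le2|G(\xi)|$ whenever $\xi\in\TT$ and $|z-\xi|\le N/(2M)$.
\end{itemize}
In the next two lemmas we write $d_j(z):=d_j(G(z))$, $\Theta:=G/h$ and $R:=e^{1/(NM)}$, and $\cA$ denotes the annulus $|\log|z||\le N/(2M)$.

\begin{lemma}\label{L:regular}
Let $G$ be $M$-regular.
\begin{itemize}
\item[(a)] For $z,z'\in\cA$, we have
\[
|\Theta_j'(z)/\Theta_j(z)|\le K(M/N)d_j(z),\qquad d_j(z')\le K(1+M|z-z'|)^2d_j(z).
\]
\item[(b)] The function $H(G)$ is $KM/N$-Lipschitz on $\TT$. Also, $|G(z)|=(1+o(1))|G(\xi)|$ if $\xi\in\TT$ and $|z-\xi|\le2/(NM)$.
\item[(c)] Let $h_1$ be an outer function on $\{|z|<R\}$ with boundary modulus $|G|$. Then $e^{-1}|z/R|^{M/32}\le|G(z)/h_1(z)|\le1$ for $|z|\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q:=-\log|\Theta|$. By (R1), $q\ge0$ everywhere and $q\le K$ on $\cA$. The function $1-\log|\Theta_j|=d_j+q$ is positive and harmonic on $\{|z|<e^{N/M}\}$, and on $\cA$ it lies between $d_j$ and $Kd_j$. Thus (a) follows from Harnack's inequality, in its gradient and two-point forms.

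Since $d_j|\Theta_j|\le|\Theta|$, part (a) shows that $|\nabla q|\le KM/N$ on $\cA$, and then that $|\nabla\log d_j|\le KM/N$ there. By (R2) and Cauchy's estimate, $|G'(z)|\le C(M/N)|G(\xi)|$ for $|z-\xi|\le N/(4M)$. These bounds imply (b).

The upper bound in (c) holds by subharmonicity. For the lower bound, put $y:=\log(R/|z|)$ and note that $\log(|h_1|/|G|)=q-\mathcal Pq$, where $\mathcal P$ is the Poisson integral for the disk of radius $R$. If $y\ge\sqrt N/M$, then
\[
q-\mathcal Pq\le q\le3\log n+My/N\le My/32.
\]
If $y<\sqrt N/M$, then $z\in\cA$. The bounds on $q$ and $\nabla q$ give $|q(z)-q(z')|\le K(M|z-z'|/N)^{1/2}$ for $z'\in\cA$. Integrating against the Poisson kernel, we obtain $q-\mathcal Pq\le K(My/N)^{1/2}\le KN^{-1/4}\le1$.
\end{proof}

\begin{lemma}\label{L:step}
Let $G$ be $M$-regular and let $F:=\sum_jg_j$. Let $\widetilde F$ be holomorphic near $\{|z|\le R\}$. Suppose that $\widetilde F-F$ vanishes to order $M$, and that $|F|,|\widetilde F|\le|G|/N$ on $\{|z|=R\}$. Let $s:\TT\to I$ be $M/\sqrt N$-Lipschitz, and let $\omega\in\Omega$. Then there is an $LM$-regular vector $\widetilde G=Ge^V$, with sum of coordinates $\widetilde F$, such that each $V_j$ is holomorphic, vanishes to order $M/4$, and satisfies
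\begin{equation}\label{E:V}
|V_j(\xi)-\Psi_j(G(\xi),s(\xi),\omega;\xi^M)|\le\epsilon\,d_j(\xi)\qquad(\xi\in\TT).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi(\xi;\zeta):=\Psi(G(\xi),s(\xi),\omega;\zeta)$, in which $G$ may be replaced by $\Theta$. By Lemmas~\ref{L:disk}(d) and~\ref{L:regular}(a),
\[
|\Psi_j(\xi e^{it};\zeta)-\Psi_j(\xi;\zeta)|\le\epsilon(1+M|t|)^3d_j(\xi)\qquad(|\zeta|\le e^{1/N}).
\]
Fix a smooth function $\varrho$, supported in $(-1/2,1/2)$, with $\varrho(0)=1$, and let $J(z):=\sum_k\varrho(k/M)z^k$. If $|\log r|\le1/M$, then $J(re^{it})$ has mean $1$, and repeated summation by parts gives $|J(re^{it})|\le CM(1+M|t|)^{-5}$ for $|t|\le\pi$. Define
\[
U_j(z):=\frac1{2\pi}\int_{-\pi}^\pi\Psi_j(e^{it};z^M)J(ze^{-it})\,dt.
\]
Since $\Psi_j(\xi;0)=0$, the function $U_j$ is holomorphic near $\{|z|\le R\}$ and vanishes to order $M/2$. The preceding estimates show that
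\begin{equation}\label{E:U}
|U_j(z)-\Psi_j(\xi;z^M)|\le\epsilon\,d_j(\xi)\qquad(z=r\xi,\ 1/R\le r\le R).
\end{equation}

Put $G^*:=Ge^U$. For $z$ as in \eqref{E:U}, let $x:=h(z)\Theta(\xi)$ and $y:=xe^{\Psi(\xi;z^M)}$. By Lemmas~\ref{L:perturb} and~\ref{L:disk}(a), we have $|y|=(1+o(1))|x|$ and $d_j(y)=(1+o(1))d_j(\xi)$. By Lemma~\ref{L:regular}(a) and \eqref{E:U}, the vectors $G(z)$ and $G^*(z)$ are obtained from $x$ and $y$ respectively by multiplying the $j$th coordinate by $\exp(O(\epsilon d_j(\xi)))$. Lemmas~\ref{L:perturb} and~\ref{L:disk}(a),(b) now yield
\begin{equation}\label{E:Gstar}
|G^*|=(1+o(1))|G|,\qquad\Bigl|\sum_jg_j^*\Bigr|\le2|F|+\epsilon|G|,\qquad|U_j|\le d_j
\end{equation}
on $\{1/R\le|z|\le R\}$. Hence the defect $D:=\widetilde F-\sum_jg_j^*$ satisfies $|D|\le\epsilon|h_1|$ on $\{|z|=R\}$. It also vanishes to order $M/2$.

To remove the defect, we need bounds for $G^*$ throughout $\{|z|<R\}$. The maximum principle gives $|G^*/h_1|\le2$. The harmonic function $b_j:=1+\log|h_1/g_j|$ equals $d_j$ on the boundary, so $|U_j|\le b_j$ inside. Given $z$, choose $j$ to maximize $|g_j(z)|$. By Lemma~\ref{L:regular}(c), $b_j(z)\le2+\log n+(M/32)\log(R/|z|)$, and therefore
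\begin{equation}\label{E:lower}
|g_j^*(z)/h_1(z)|\ge e^{1-2b_j(z)}\ge e^{-3}n^{-2}|z/R|^{M/16}.
\end{equation}
Apply Theorem~\ref{T:ideal}, on the disk of radius $R$, to the functions $g_j^*/(2h_1)$. It provides holomorphic $a_j$ with $|a_j|\le K$ and $\sum_ja_jg_j^*=(z/R)^{M/4}h_1$. The functions
\[
c_j:=\frac{a_jD}{(z/R)^{M/4}h_1}
\]
vanish to order $M/4$, are bounded by $\epsilon$, and satisfy $\sum_jc_jg_j^*=D$. Set $V_j:=U_j+\log(1+c_j)$. Then the coordinates of $\widetilde G:=Ge^V$ add up to $\widetilde F$, and \eqref{E:V} follows from \eqref{E:U}.

It remains to check that $\widetilde G$ is $LM$-regular. Its domain is the right one, since $R=e^{N/(LM)}$. Condition (R1) holds with $3h_1$ in place of $h$, by \eqref{E:lower} and the bound $|G^*/h_1|\le2$. Condition (R2) follows from \eqref{E:Gstar} and Lemma~\ref{L:regular}(b).
\end{proof}

\subsection*{Absorbing a polynomial}
We call $G$ \emph{admissible} if its coordinates are holomorphic and nowhere zero near $\overline\DD$, and $|\sum_jg_j|\le N^{-2}e^{H(G)}$ on $\TT$. The point of the next lemma is that the degree of $P$ is unrestricted.

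\begin{lemma}\label{L:absorb}
Let $G$ be admissible and let $\tau>0$. There are $M_0$ and $\delta>0$ with the following property. For each polynomial $P$ that vanishes to order $M_0$ and satisfies $\|P\|\le\delta$, there is an admissible $\widetilde G$ such that
\[
\sum_j\widetilde g_j=\sum_jg_j+P\qquad\text{and}\qquad\max_j\|\widetilde g_j-g_j\|\le\tau.
\]
\end{lemma}

\begin{proof}
The constants implied by $\lesssim$ may depend on $p$, $\alpha$ and $G$, but on nothing else. Put $F:=\sum_jg_j$, $M_t:=L^tM_0$ and $R_t:=e^{1/(NM_t)}$. If $M_0$ is a sufficiently large multiple of $4$, then $G$ is $M_0$-regular, $H(G)$ is $M_0/L$-Lipschitz on $\TT$, and
\[
|F(r\xi)|\le2N^{-2}e^{H(G(\xi))}\qquad(\xi\in\TT,\ 1\le r\le R_0).
\]
(For (R1), take $h:=e^{q+1}$, where $q$ is a polynomial with $|\re q-\log|G||<1/2$ on $\TT$.) Let $P_t$ be the sum of the terms of $P$ of degree less than $M_t$, and let $F_t:=F+P_t$. Thus $F_0=F$, and $F_{t+1}-F_t$ vanishes to order $M_t$.

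\smallskip
\emph{Step 1: a majorant.} For $\xi\in\TT$, define
\[
B_{k,t}(\xi):=\sup_{\xi'\in\TT}\frac{|P_k(R_k\xi')|^p+|P_{k+1}(R_k\xi')|^p}{(1+M_t|\xi-\xi'|/L)^2}.
\]
Divide $\TT$ into $M_k$ equal arcs. Up to a constant, $\int_\TT B_{k,k}$ is at most the average, over these arcs, of the maximum of the numerator on the arc. The polynomials involved have degree less than $LM_k$, so the sub-mean inequality on disks of radius $1/M_k$ gives $\int_\TT B_{k,k}\lesssim\int_\TT(|P_k|^p+|P_{k+1}|^p)$. With $r_k:=e^{-1/M_k}$, M.~Riesz's theorem on partial sums gives
\[
\int_\TT|P_k|^p\lesssim\int_\TT|P_k(r_k\,\cdot)|^p\lesssim\int_\TT|P(r_k\,\cdot)|^p.
\]
Since integral means increase with the radius, it follows that $\sum_kM_k^{-1-\alpha}\int_\TT B_{k,k}\lesssim\|P\|^p$.

Let $\beta:=(1+\alpha)/2$, and put
\[
Q_t:=\sum_{k\le t}L^{\beta(t-k)}B_{k,k}+\sum_{k>t}L^{-(\alpha+4)(k-t)}B_{k,t}.
\]
We have $B_{k,t+1}\le B_{k,t}\le L^2B_{k,t+1}$. Comparing terms and summing geometric series, we deduce that
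\[
L^\beta Q_t\le Q_{t+1}\le L^{\alpha+4}Q_t,\qquad\sum_tM_t^{-1-\alpha}\int_\TT Q_t\lesssim\|P\|^p.
\]
Also $\log Q_t$ is $2M_t/L$-Lipschitz, unless $P=0$. In particular, for fixed $M_0$, we have $\sup_\TT Q_0\to0$ as $\|P\|\to0$. Define $w_t$ on $\TT$ by
\[
e^{pw_t}:=L^{\beta t}e^{p(H(G)-1)}+N^{2p}Q_t.
\]
If $\delta$ is small enough in terms of $M_0$, then $0\le H(G)-w_0\le1$. Each $w_t$ is $M_t/L$-Lipschitz, and since $(\log L)/p\sim4(\log^2n)/n$, we have
\begin{gather}
n^{-1}\le w_{t+1}-w_t\le n^{-3/4},\label{E:wgrowth}\\
|F_t(R_t\xi)|,\ |F_{t+1}(R_t\xi)|\le7N^{-2}e^{w_t(\xi)},\label{E:wmajor}\\
\sum_{t\ge0}M_t^{-1-\alpha}\int_\TT e^{pw_t}\lesssim M_0^{-1-\alpha}+\|P\|^p.\label{E:wsum}
\end{gather}
Fix $T\ge1$ so large that $P_T=P$ and $|F+P|\le N^{-2}e^{w_T}$ on $\TT$.

\smallskip
\emph{Step 2: the iteration.} Given $\omega^0,\dots,\omega^{T-1}\in\Omega$, we construct $M_t$-regular vectors $G_t$ $(0\le t\le T)$, with sum of coordinates $F_t$, such that
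\begin{equation}\label{E:X}
0\le X_t:=H(G_t)-w_t\le3\qquad\text{on }\TT.
\end{equation}
We start with $G_0:=G$. Suppose that $G_t$ has been found. Put $s_t:=\varphi(X_t)$, where $\varphi$ equals $n^{-1/4}$ on $[0,1]$, equals $n^{-2}$ on $[2,3]$, and is affine on $[1,2]$. By Lemma~\ref{L:regular}(b), the function $s_t$ is $M_t/\sqrt N$-Lipschitz and $e^{w_t(\xi)}\le|G_t(\xi)|\le2|G_t(R_t\xi)|$. In view of \eqref{E:wmajor}, Lemma~\ref{L:step} applies to $G_t$, $F_{t+1}$, $s_t$ and $\omega^t$. It produces $G_{t+1}=G_te^{V^t}$, which we choose as a function of $\omega^0,\dots,\omega^t$ only.

Let $\Delta:=H(G_{t+1})-H(G_t)$. By \eqref{E:V} and Lemmas~\ref{L:perturb} and~\ref{L:disk},
\[
s_t^2/20-\epsilon\le\Delta\le Cs_t\log^5n\qquad\text{on }\TT.
\]
Compare this with \eqref{E:wgrowth}. Everywhere we have $|X_{t+1}-X_t|\le1$. Where $X_t\le1$, we have $\Delta\ge n^{-3/4}$, so $X_{t+1}\ge X_t$. Where $X_t\ge2$, we have $\Delta\le n^{-1}$, so $X_{t+1}\le X_t$. Thus \eqref{E:X} persists. The final vector $\widetilde G:=G_T$ has sum $F+P$, and it is admissible by the choice of $T$.

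\smallskip
\emph{Step 3: choice of the $\omega^t$.} Let the $\omega^t$ be independent and uniformly distributed on $\Omega$. Fix $\xi\in\TT$, and put
\[
d_j^t:=d_j(G_t(\xi)),\qquad\kappa_j^t:=\frac{d_j^t}{n^6+d_j^t},\qquad Z_t:=\prod_j(n^6+d_j^t)^{1/2}.
\]
Write $y_j:=s_t(\xi)\re(\omega_j^t\xi^{jM_t})$. By \eqref{E:V} and Lemmas~\ref{L:perturb} and~\ref{L:disk}(a), we have $d_j^{t+1}\le d_j^t(1-y_j)+1+n^{-6}d_j^t$. Hence
\[
n^6+d_j^{t+1}\le(n^6+d_j^t)(1-\kappa_j^ty_j)(1+2n^{-6}).
\]
Given $\omega^0,\dots,\omega^{t-1}$, the $y_j$ are independent, with mean $0$ and variance $s_t(\xi)^2/2\ge n^{-4}/2$. As $\sqrt{1-y}\le1-y/2-y^2/16$ for $|y|\le1/2$, we obtain
\[
\EE(Z_{t+1}\mid\omega^0,\dots,\omega^{t-1})\le e^{n^{-5}}Z_t\prod_j\Bigl(1-\frac{(\kappa_j^t)^2}{32n^4}\Bigr).
\]
If some $d_j^t\ge n^6$, then the right-hand side is at most $\lambda Z_t$, where $\lambda:=e^{n^{-5}}(1-n^{-4}/128)<1$. Otherwise it is at most $2(2n^6)^{n/2}$. Thus $\EE Z_{t+1}\le\lambda\EE Z_t+2(2n^6)^{n/2}$. Since $Z_0\lesssim1$, it follows that $\EE Z_t\lesssim1$, uniformly in $t$ and $\xi$.

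Now $p/n\le1/2$, so \eqref{E:X} gives
\[
|G_t(\xi)|^p=e^{pH(G_t(\xi))}\prod_j(d_j^t)^{p/n}\le e^{3p}e^{pw_t(\xi)}Z_t.
\]
Taking expectations and using \eqref{E:wsum}, we find a choice of the $\omega^t$ for which
\begin{equation}\label{E:Gsum}
\sum_{t=0}^TM_t^{-1-\alpha}\int_\TT|G_t|^p\lesssim M_0^{-1-\alpha}+\|P\|^p.
\end{equation}

\smallskip
\emph{Step 4: the norm estimate.} Write $G_t=(g_{j,t})_j$, and let $v_t$ be the Poisson integral on $\DD$ of $\log|G_t|$. On $\TT$ we have $|V_j^k|\le d_j(G_k)$ and $|G_{k+1}|\le2|G_k|$. Since $V_j^k$ vanishes to order $M_k/4$, it follows that on $\DD$,
\[
|V_j^k|\le|z|^{M_k/4}(1+v_k-\log|g_{j,k}|),\qquad v_{k+1}\le v_k+1.
\]
Fix $j$, $t$ and $z$ with $|z|\le r_t$. For $k\ge t$, put $a_k:=v_t(z)-\log|g_{j,k}(z)|$ and $\rho_k:=|z|^{M_k/4}\le\exp(-L^{k-t}/4)$. Then $a_t\ge0$ and
\[
a_{k+1}\ge(1-\rho_k)a_k-\rho_k(1+k-t).
\]
Hence $a_T\ge-\sum_{k\ge t}\rho_k(1+k-t)\ge-C$, that is, $|g_{j,T}(z)|\le Ce^{v_t(z)}$. By Jensen's inequality,
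\[
\int_\TT|G_T(r\,\cdot)|^p\lesssim\int_\TT|G_t|^p\qquad(r\le r_t).
\]
For $t=T$ this holds for all $r\le1$. We use it on the annuli $r_{t-1}<|z|\le r_t$ $(1\le t<T)$ and $r_{T-1}<|z|<1$. Together with \eqref{E:Gsum}, this shows that $f_j:=\widetilde g_j-g_j$ satisfies
\[
\int_{r_0<|z|<1}|f_j|^p(1-|z|^2)^\alpha\,dA\lesssim M_0^{-1-\alpha}+\|P\|^p.
\]
As $f_j$ vanishes to order $M_0/4$, we have $\int_\TT|f_j(r\,\cdot)|^p\le(r/r_0)^{pM_0/4}\int_\TT|f_j(r_0\,\cdot)|^p$ for $r\le r_0$. So the integral over $|z|\le r_0$ is $\lesssim M_0^{-1-\alpha}\int_\TT|f_j(r_0\,\cdot)|^p$, which in turn is at most a constant times the integral just estimated. Thus $\|f_j\|^p\lesssim M_0^{-1-\alpha}+\|P\|^p$. To finish, choose $M_0$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sums}]
Suppose first that $p$ is large. Let $f\in A^p_\alpha$, and let $\Pi_mf$ be the sum of the terms of degree less than $m$ in its Taylor series. By M.~Riesz's theorem and dominated convergence, $\Pi_mf\to f$ in norm.

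We construct admissible vectors $G^k=(g_j^k)_j$ and integers $m_0<m_1<\cdots$, in the order $G^0,G^1,m_0,m_1,G^2,m_2,G^3,m_3,\dots$. Let $G^0=G^1$ be the constant vector of $n$th roots of unity, whose sum is zero. Once $G^k$ is known, let $M_0$ and $\delta$ be given by Lemma~\ref{L:absorb} for $G^k$ and
\[
\tau_k:=2^{-k}\Big/\Bigl(1+\max_{i\le k}\max_j\|1/g_j^i\|_\infty\Bigr).
\]
Choose $m_k\ge M_0$ so large that $\|\Pi_mf-\Pi_{m_k}f\|\le\delta$ for all $m\ge m_k$. Once $m_{k+1}$ is also known, obtain $G^{k+2}$ from $G^k$ by applying the lemma with $P:=\Pi_{m_{k+1}}f-\Pi_{m_k}f$.

The sequences $(G^{2k})$ and $(G^{2k+1})$ converge coordinatewise in $A^p_\alpha$. The coordinates of $G^k$ and $G^{k+1}$ together add up to $\Pi_{m_k}f-\Pi_{m_0}f$, so the $2n$ limit functions add up to $f-\Pi_{m_0}f$. If $g$ is one of these limits, then, for the appropriate $j$ and all $k$ of the appropriate parity,
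\[
\|g/g_j^k-1\|\le\|1/g_j^k\|_\infty\sum_{i\ge k}\tau_i\le2^{1-k}.
\]
Hence $g$ is cyclic. For a large constant $\lambda$, the functions $\Pi_{m_0}f-\lambda$ and $\lambda$ are cyclic as well. So $f$ is a sum of $2n+2$ cyclic functions.

Now let $p$ be arbitrary, and choose an integer $m$ such that the above applies to $mp$. By Theorem~\ref{T:Horowitz}, each $f\in A^p_\alpha$ is a product of $m$ functions in $A^{mp}_\alpha$. Decompose each factor and multiply out. Every resulting term is a product $g_1\cdots g_m$ of cyclic functions of $A^{mp}_\alpha$. If $q_{i,k}$ are polynomials with $q_{i,k}g_i\to1$ in $A^{mp}_\alpha$, then $\prod_iq_{i,k}g_i\to1$ in $A^p_\alpha$, by H\"older's inequality. So each term is cyclic in $A^p_\alpha$.
\end{proof}

\section{Other function spaces}\label{S:other}

Lemma~\ref{L:criterion} also removes the continuity hypothesis from \cite[Theorem~3.1]{MR15} for the Besov spaces $B_p$ and for $\vmoa$, with outer functions as the test class. Here the decomposition is easy. The spaces are described in \cite{Pe03,Zh07}. For the Dirichlet space $B_2$, see also \cite{CHMR22,MRR18}.

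\begin{theorem}\label{T:Besov}
Let $X$ be $\vmoa$ or $B_p$ $(1<p<\infty)$. Every linear functional on $X$ that annihilates no outer function has the form $f\mapsto cf(w)$, where $w\in\DD$ and $c\ne0$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:criterion} applies, with $A$ the multiplier algebra of $X$ and $S$ the set of non-zero multiples of outer functions in $X$. Functions with positive real part lie in $S$, so it suffices to show that they span $X$.

Let $f\in\vmoa$. By Sarason's theorem \cite{Sa75}, we have $\re f=v_1+\widetilde v_2$ on $\TT$, where $v_1,v_2$ are real and continuous and the tilde denotes harmonic conjugation. So $f$ is a linear combination of $1$ and two functions in $\vmoa$ with bounded real part. Adding constants makes these real parts positive.

The space $B_p$ consists of the functions in $H^p$ whose boundary values $v$ satisfy
\[
\int_\TT\int_\TT\frac{|v(\xi)-v(\xi')|^p}{|\xi-\xi'|^2}<\infty.
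\]
For real $v$, this condition is preserved by harmonic conjugation \cite[Appendix~2]{Pe03}, and evidently by taking positive parts. So, for $f\in B_p$, the Herglotz integrals of $1+(\re f)^+$ and $1+(\re f)^-$ lie in $B_p$. They have positive real part, and their difference is $f$ plus a constant.
\end{proof}

It was asked in \cite[\S8]{MR18} whether one argument might prove automatic continuity in every shift-invariant Banach space $X\subset\hol(\DD)$ with continuous point evaluations and dense polynomials. With a small class of test functions, continuity cannot be omitted; see \cite{JLS23}. Our last result shows that it can fail even when all nowhere-zero functions are tested. Let $X_\infty$ be the space of $f\in\hol(\DD)$ with finite norm $\sup_\DD(1-|z|^2)|f(z)|$, and let $X_0$ be the closure of the polynomials in $X_\infty$. Thus $X_0$ consists of the derivatives of little Bloch functions.

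\begin{theorem}\label{T:counter}
There is a discontinuous linear functional on $X_0$ that is non-zero on every nowhere-zero function in $X_0$.
\end{theorem}

\begin{proof}
The span of the nowhere-zero functions contains the polynomials, so it is dense. It suffices to prove that it is proper, since the functional constructed in the proof of Lemma~\ref{L:criterion} is then discontinuous.

Suppose that the span is $X_0$. Let $\Sigma_m$ be the set of sums of $m$ functions in $X_\infty$ of norm at most $m$, each nowhere zero or identically zero. By the theorems of Montel and Hurwitz, $\Sigma_m$ is compact in $\hol(\DD)$. By Baire's theorem, some $\Sigma_m$ contains a ball of $X_0$, and then $\Sigma_{2m}$ contains one centred at $0$. Approximating by dilations, we see that $\Sigma_{2m}$ contains a ball of $X_\infty$ centred at $0$. So the nowhere-zero functions span $X_\infty$.

Ramey and Ullrich \cite[Proposition~5.4]{RU91} constructed $f_1,f_2\in X_\infty$ such that $(1-|z|^2)(|f_1|+|f_2|)$ is bounded away from zero. Hence there are nowhere-zero $g_1,\dots,g_m\in X_\infty$ with
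\begin{equation}\label{E:cover}
\inf_{z\in\DD}(1-|z|^2)\sum_{j=1}^m|g_j(z)|>0.
\end{equation}
Take $m$ minimal. By the minimum principle, there are $w_k\in\DD$ with $|w_k|\to1$ and $|g_m(w_k)|\le|g_m(0)|$. Let $\phi_k$ be an automorphism of $\DD$ sending $0$ to $w_k$. Replacing each $g_j$ by $(g_j\circ\phi_k)\phi_k'$ changes neither the norms nor the infimum in \eqref{E:cover}. Along a subsequence, these functions converge locally uniformly to elements of $X_\infty$ that again satisfy \eqref{E:cover}. Each limit is nowhere zero or identically zero, and the $m$th one vanishes at $0$. Discarding the zero limits contradicts the minimality of $m$.
\end{proof}

\begin{remarks}
(i) Our value of $\nu(p,\alpha)$ is very large, whereas Theorem~\ref{T:two} shows only that $\nu\ge3$. We do not know the least possible value.

(ii) We have not settled the case of the little Bloch space itself. By Lemma~\ref{L:criterion}, the question is whether its nowhere-zero functions span it.
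\end{remarks}

\end{document}
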